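\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hspec}{Hspec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Bounds on the Distance between the Laplacian and Signless Laplacian H-spectra of Connected Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao, Shan and Wu proved that a connected $k$-uniform hypergraph $G$ has equal Laplacian and signless Laplacian H-spectra exactly when $k$ is even and $G$ is odd-bipartite. We determine how close the two H-spectra can be in the remaining cases. For odd $k$, we prove that their Hausdorff distance is at least $2\delta/k$, where $\delta$ is the minimum degree, and that equality holds infinitely often. For even $k\ge 4$, we prove that the minimum of this distance over the connected non-odd-bipartite hypergraphs with $n$ vertices is $(1+o(1))(k-1)\pi^2/(4n^2)$. We also give lower bounds for the distance between the complex spectra, which strengthen the spectral characterization of connected odd-colorable hypergraphs. As a first step, we show that the eigenvalues of a symmetric nonnegative tensor of order $k$ lie in a regular $k$-gon inscribed in its spectral circle, and that this region cannot be reduced.
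\end{abstract}

\section{Introduction}

The eigenvalues of tensors, introduced by Qi (\cite{Qi05}) and Lim (\cite{Lim}), have made it possible to carry much of spectral graph theory over to uniform hypergraphs. One example is the spectral characterization of bipartite graphs. This paper gives a sharp quantitative form of its hypergraph version.

Let $\T=(t_{i_1\cdots i_k})$ be a real tensor of order $k\ge2$ and dimension $n$. A complex number $\lambda$ is an eigenvalue of $\T$ if some nonzero $x\in\mathbb C^n$ satisfies
\begin{equation}\label{eig}
\sum_{i_2,\dots,i_k=1}^n t_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k}=\lambda x_i^{k-1}\qquad(i\in[n]).
\end{equation}
It is an H-eigenvalue if $x$ can be chosen real. We write $\Spec(\T)$ and $\Hspec(\T)$ for the finite sets of eigenvalues and H-eigenvalues, ignoring multiplicities, and $\rho(\T)$ for the largest modulus of an eigenvalue. The tensor is symmetric if permuting the indices does not change its entries.

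A $k$-uniform hypergraph, or $k$-hypergraph, $G$ will always be simple and have at least one edge. Its vertex set is $[n]$, the degree of $i$ is $d_i$, and the minimum degree is $\delta$. The adjacency tensor $\A$ (\cite{CD}) has the entry $1/(k-1)!$ at each ordering of an edge, and zeros elsewhere. With $\D$ the diagonal tensor of degrees, the Laplacian and signless Laplacian tensors are $\LL=\D-\A$ and $\Q=\D+\A$ (\cite{QiH}). Write $x^S=\prod_{i\in S}x_i$. For $\varepsilon=\pm1$, the equations (\ref{eig}) for $\D+\varepsilon\A$ read
\begin{equation}\label{heig}
(\lambda-d_i)x_i^{k-1}=\varepsilon\sum_{e\ni i}x^{e\setminus\{i\}}\qquad(i\in[n]).
\end{equation}
The all-one vector shows that $0\in\Hspec(\LL)$.

\begin{definition}[\cite{HQ,Nik}]
Let $k$ be even. A $k$-hypergraph is odd-bipartite if some set of vertices meets every edge in an odd number of vertices. It is odd-colorable if there is a map $f:[n]\to\mathbb Z$ with $\sum_{i\in e}f(i)\equiv k/2\pmod k$ for every edge $e$.
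\end{definition}

Giving the color $k/2$ to such a set and the color $0$ to its complement shows that odd-bipartite hypergraphs are odd-colorable.

\begin{definition}
For nonempty finite sets $X,Y\subset\mathbb C$, the Hausdorff distance $\dist(X,Y)$ is the least $t$ such that every point of either set is within $t$ of the other set. For a $k$-hypergraph $G$, put
\[
h(G)=\dist(\Hspec(\LL),\Hspec(\Q)),\qquad s(G)=\dist(\Spec(\LL),\Spec(\Q)).
\]
\end{definition}

We use the following three known results.

\begin{lemma}[\cite{Qi13}]\label{var}
If $\T$ is symmetric and nonnegative, then $\rho(\T)$ is an H-eigenvalue, and it is the maximum of $\sum t_{i_1\cdots i_k}x_{i_1}\cdots x_{i_k}$ over all $x\ge0$ with $\sum x_i^k=1$. In particular, $\rho(\A)=d$ for a $d$-regular hypergraph.
\end{lemma}

The Cartesian product $G\Box H$ has vertex set $V(G)\times V(H)$. Its edges are the sets $e\times\{j\}$ and $\{i\}\times e'$, where $e\in E(G)$ and $e'\in E(H)$. We write $G^{\Box m}$ for the product of $m$ copies of $G$.

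\begin{lemma}[\cite{CD}; {\cite[Theorems 3.1 and 3.2]{SSW}}]\label{prod}
Let $u$ and $v$ be eigenvectors of $\A(G)$ and $\A(H)$ for $\lambda$ and $\mu$. Then $u\otimes v$ is an eigenvector of $\A(G\Box H)$ for $\lambda+\mu$.
\end{lemma}

\begin{lemma}[\cite{FTT}]\label{wirt}
If $b_0,\dots,b_p$ are real and $b_p=0$, then
\[
\sum_{j=1}^p(b_{j-1}-b_j)^2\ge4\sin^2\Big(\frac{\pi}{4p+2}\Big)\sum_{j=0}^{p-1}b_j^2 .
\]
\end{lemma}

Let $G$ be connected. In \cite[Theorem 2.2]{SSW}, Shao, Shan and Wu proved that $h(G)=0$ if and only if $k$ is even and $G$ is odd-bipartite. They showed that this is also equivalent to $0\in\Hspec(\Q)$. Hu, Qi and Xie (\cite{HQX}) obtained the same criterion for the equality of the largest H-eigenvalues of $\LL$ and $\Q$. The complex spectra were treated in \cite{ZSWB,FKT,Nik,YQSO}: those of $\LL$ and $\Q$ coincide if and only if $k$ is even and $G$ is odd-colorable, and this is equivalent to $0\in\Spec(\Q)$.

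These results do not measure the difference between the spectra when they differ. The closest quantitative work known to us is that of Fan, Wan and Wang (\cite{FWW}) on the least H-eigenvalue of $\Q$ for even $k$. They gave upper bounds, showed that it can be arbitrarily close to zero for connected non-odd-bipartite hypergraphs, and showed that a pendant path minimizes it among hypergraphs obtained by attaching hypertrees to a fixed one. For $k=2$, its minimum over all connected non-bipartite graphs of order $n$ was determined in \cite{CCRS}. We study the following question.

\begin{question}
If a connected $k$-hypergraph $G$ is not odd-bipartite, how small can $h(G)$ be?
\end{question}

In Section 2, we locate the eigenvalues of symmetric nonnegative tensors in a regular polygon (Theorem \ref{polygon}). For odd $k$, the same argument gives
\[
h(G)\ge\frac{2\delta}{k},\qquad s(G)\ge\Big(1-\cos\frac\pi k\Big)\delta .
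\]
We use Cartesian products to show that both constants are best possible (Theorems \ref{odd} and \ref{oddsharp}).

In Section 3, we take $k$ even and put
\[
c_k=\frac{(k-1)\pi^2}{4}.
\]
We show that $h(G)\ge n^{-2}$ and $h(G)\ge(1-o(1))c_kn^{-2}$ whenever $G$ is connected and not odd-bipartite. The second bound also holds for $s(G)$ when $G$ is not odd-colorable (Theorem \ref{even}).

In Section 4, we construct hypergraphs attaining the second bound on $h(G)$ for every even $k\ge4$. This requires control of their entire H-spectra. We conclude (Theorem \ref{main}) that
\[
\min_G h(G)=\big(1+O(n^{-1/4})\big)\frac{(k-1)\pi^2}{4n^2},
\]
where $G$ ranges over the connected non-odd-bipartite $k$-hypergraphs with $n$ vertices.

Throughout, $k$ is fixed, implied constants depend only on $k$, $\ii=\sqrt{-1}$, and $\zeta=\exp(2\pi\ii/k)$.

\section{The location of the eigenvalues and the distance between the spectra when $k$ is odd}

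Let $\Pi_k$ be the convex hull of the $k$-th roots of unity. The first lemma rests on the classical description of the numerical range of a normal matrix.

\begin{lemma}\label{mean}
Let $w_1,\dots,w_k$ be complex numbers of modulus $1$ with product $1$. Then their arithmetic mean lies in $\Pi_k$. If $k$ is odd and the $w_j$ are real, then their mean is at least $-(k-2)/k$.
\end{lemma}

\begin{proof}
Put $z_1=1$ and $z_{j+1}=w_jz_j$, so that $z_{k+1}=z_1$. Let $C$ be the cyclic shift on $\mathbb C^k$ given by $(Cz)_j=z_{j+1}$. The mean equals $z^*Cz/z^*z$. Since $C$ is unitary and its eigenvalues are the $k$-th roots of unity, this quotient is a convex combination of those roots.

In the real case an even number of the $w_j$ equal $-1$. If $k$ is odd, at least one $w_j$ therefore equals $1$.
\end{proof}

\begin{theorem}\label{polygon}
Let $\T$ be a symmetric nonnegative tensor of order $k$, and let $\rho=\rho(\T)$. Then we have:

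(1). $\Spec(\T)\subseteq\rho\,\Pi_k$.

(2). If $k$ is odd, then $\Hspec(\T)\subseteq[-\frac{k-2}{k}\rho,\ \rho]$.
\end{theorem}

\begin{proof}
Let $x$ be an eigenvector for $\lambda$ with $\sum|x_i|^k=1$. Write $x_i=|x_i|u_i$, where $u_i=1$ if $x_i=0$. Multiply the $i$-th equation of (\ref{eig}) by $|x_i|u_i^{1-k}$ and sum over $i$. By the symmetry of $\T$,
\begin{equation}\label{id}
\lambda=\sum_{i_1,\dots,i_k}t_{i_1\cdots i_k}|x_{i_1}\cdots x_{i_k}|\cdot\frac1k\sum_{j=1}^k\frac{u_{i_1}\cdots u_{i_k}}{u_{i_j}^k}.
\end{equation}
The $k$ quotients in each inner sum have modulus $1$ and product $1$, and they are real if $x$ is real. The coefficients $t_{i_1\cdots i_k}|x_{i_1}\cdots x_{i_k}|$ are nonnegative, and their sum is at most $\rho$ by Lemma \ref{var}. Both $\Pi_k$ and $[-\frac{k-2}k,1]$ are convex and contain $0$, so the result follows from Lemma \ref{mean}.
\end{proof}

For $k=2$, part (1) says that the eigenvalues are real and lie in $[-\rho,\rho]$.

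We now apply the same computation to (\ref{heig}). If $x$ is an eigenvector of $\D+\varepsilon\A$ for $\lambda$ with $\sum|x_i|^k=1$, then
\begin{equation}\label{edge}
\lambda=\sum_{e}T_e,\qquad T_e=\sum_{i\in e}|x_i|^k+\varepsilon|x^e|\sum_{i\in e}w_{e,i},\qquad w_{e,i}=\frac{u^e}{u_i^k}.
\end{equation}
The AM--GM inequality gives $k|x^e|\le\sum_{i\in e}|x_i|^k$, so $\re T_e\ge0$. In particular, all H-eigenvalues of $\LL$ and $\Q$ are nonnegative.

\begin{theorem}\label{odd}
Let $G$ be a $k$-hypergraph with $k$ odd. Then we have:

(1). Every H-eigenvalue of $\Q$ is at least $2\delta/k$. Hence $h(G)\ge2\delta/k$.

(2). Every eigenvalue of $\Q$ has real part at least $(1-\cos\frac\pi k)\delta$. Hence $s(G)\ge(1-\cos\frac\pi k)\delta$.
\end{theorem}

\begin{proof}
Let $c=(k-2)/k$ in (1) and $c=\cos(\pi/k)$ in (2). Since $k$ is odd, the least real part of a point of $\Pi_k$ is $-\cos(\pi/k)$. Lemma \ref{mean} thus gives $\re\sum_{i\in e}w_{e,i}\ge-ck$ in both cases. By (\ref{edge}) and the AM--GM inequality,
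\[
\re\lambda\ge(1-c)\sum_e\sum_{i\in e}|x_i|^k=(1-c)\sum_id_i|x_i|^k\ge(1-c)\delta .
\]
The bounds on $h(G)$ and $s(G)$ follow because $0\in\Hspec(\LL)$.
\end{proof}

The next theorem shows that none of the constants in Theorems \ref{polygon} and \ref{odd} can be improved. Let $H_1$ be a single edge. For odd $k$, let $H_2$ have vertex set $X\cup Y$, where $X,Y$ are disjoint $(k-1)$-sets, and edges $X\cup\{y\}$ $(y\in Y)$ and $Y\cup\{x\}$ $(x\in X)$. Then $H_1^{\Box m}$ and $H_2^{\Box m}$ are connected and regular, of degrees $m$ and $km$.

\begin{theorem}\label{oddsharp}
We have:

(1). For every $k$, each point of $m\Pi_k$ is within $k$ of an eigenvalue of $\A(H_1^{\Box m})$. If $k$ is odd, then $s(H_1^{\Box m})\le(1-\cos\frac\pi k)m+k$.

(2). Let $k$ be odd, $m\ge(k-1)/2$ and $G=H_2^{\Box m}$. Then $-\frac{k-2}k\rho(\A)\in\Hspec(\A)$ and $h(G)=2\delta/k$.
\end{theorem}

\begin{proof}
For a regular hypergraph, the eigenvalues of $\LL$ and $\Q$ are $\delta-\lambda$ and $\delta+\lambda$, where $\lambda\in\Spec(\A)$, and the eigenvectors are those of $\A$. Hence
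\[
s(G)=\dist(\Spec(\A),-\Spec(\A)),\qquad h(G)=\dist(\Hspec(\A),-\Hspec(\A)).
\]

(1). The vector $(\zeta^j,1,\dots,1)$ is an eigenvector of $\A(H_1)$ for $\zeta^j$. By Lemma \ref{prod}, $\sum_{j=1}^k m_j\zeta^j$ is an eigenvalue of $\A(H_1^{\Box m})$ whenever the $m_j$ are nonnegative integers with sum $m$. A point of $m\Pi_k$ has this form with real $m_j$. Rounding each $m_j$ up or down, keeping the sum fixed, proves the first assertion.

The polygon $m\Pi_k$ contains the disc of radius $m\cos(\pi/k)$ about $0$. If $\lambda\in\Spec(\A)$, then $|\lambda|\le m$, so $-\lambda$ is within $(1-\cos\frac\pi k)m$ of $m\Pi_k$. This proves the second assertion.

(2). Let $x$ be $1$ on $X$ and $-1$ on $Y$. At each vertex $i$ of $H_2$, the product $x^{e\setminus\{i\}}$ equals $-1$ for $k-1$ edges and $1$ for one edge, while $x_i^{k-1}=1$. Thus $-(k-2)$ is an H-eigenvalue of $\A(H_2)$, and so is $k$. By Lemma \ref{prod} and Theorem \ref{polygon},
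\[
\{km-2(k-1)j:\ 0\le j\le m\}\subseteq\Hspec(\A(G))\subseteq[-(k-2)m,\ km].
\]
The set on the left contains both ends of the interval and has spacing $2(k-1)$. So every point of $[-km,km]$ is within $\max\{2m,k-1\}=2m$ of it. Therefore $h(G)\le2m=2\delta/k$, and equality holds by Theorem \ref{odd}.
\end{proof}

\section{Lower bounds for the distance between the spectra when $k$ is even}

We compare the expression (\ref{edge}) with the quadratic form
\[
\E(z)=2\sum_e\sum_{i\in e}(z_i-\bar z_e)^2=\frac2k\sum_e\sum_{\{i,j\}\subseteq e}(z_i-z_j)^2\qquad(z\in\mathbb R^n),
\]
where $\bar z_e$ is the mean of $z$ on $e$. The following lemma is proved by estimating an effective resistance along a shortest path. This is a familiar method for graphs; see \cite{HY} for a recent use of it.

\begin{lemma}\label{dir}
Let $G$ be a connected $k$-hypergraph with $n$ vertices. If $z\ge0$ has a zero entry, then
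\[
\E(z)\ge\big(1-O(n^{-1/2})\big)\frac{c_k}{n^2}\sum_iz_i^2 .
\]
\end{lemma}

\begin{proof}
Put $\ell=\lceil\sqrt n\rceil$ and $R=\ell/(k-1)+3$. Suppose first that a vector $v$ equals $\alpha$ on $S$ and $\beta$ on $S'$, where $S,S'$ are disjoint nonempty sets that together miss at most $\ell$ vertices. We claim that
\begin{equation}\label{res}
(\alpha-\beta)^2\le R\,\E(v).
\end{equation}

Take a shortest sequence of edges $e_1,\dots,e_m$ in which $e_1$ meets $S$, $e_m$ meets $S'$, and consecutive edges meet. Then nonconsecutive edges are disjoint, only $e_1$ meets $S$, and only $e_m$ meets $S'$. Put $S_0=e_1\cap S$, $S_m=e_m\cap S'$, and $S_t=e_t\cap e_{t+1}$ for $0<t<m$. Let $s_t=|S_t|$, and let $\alpha_t$ be the mean of $v$ on $S_t$. The sets $S_{t-1}$ and $S_t$ are disjoint subsets of $e_t$, so the Cauchy--Schwarz inequality gives
\[
(\alpha_{t-1}-\alpha_t)^2\le\Big(\frac1{s_{t-1}}+\frac1{s_t}\Big)\sum_{i\in e_t}(v_i-\bar v_{e_t})^2 .
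\]
Since $\alpha_0=\alpha$ and $\alpha_m=\beta$, a second application gives $(\alpha-\beta)^2\le\E(v)\sum_{t=0}^m1/s_t$.

For $1\le t\le m-2$, the sets $e_{t+1}\setminus e_t$ are pairwise disjoint and avoid $S\cup S'$. Their sizes are $k-s_t\ge(k-1)/s_t$, because $1\le s_t\le k-1$. Hence $\sum_{t=1}^{m-2}1/s_t\le\ell/(k-1)$. At most three terms remain, and (\ref{res}) follows.

Now label the vertices so that $z_1\ge\dots\ge z_n=0$. Put $p=\lceil(n-1)/\ell\rceil$, and put $n_j=\min\{1+j\ell,n\}$ and $b_j=z_{n_j}$ for $0\le j\le p$. For $1\le j\le p$, define $z^{(j)}$ by
\[
z_i^{(j)}=\min\{b_{j-1},\max\{z_i,b_j\}\}.
\]
For any two vertices, $|z_i-z_{i'}|=\sum_j|z_i^{(j)}-z_{i'}^{(j)}|$. Thus $\E(z)\ge\sum_j\E(z^{(j)})$. Apply (\ref{res}) to $z^{(j)}$ with $S=\{1,\dots,n_{j-1}\}$ and $S'=\{n_j,\dots,n\}$. Since $\sum_iz_i^2\le\ell\sum_{j<p}b_j^2$, Lemma \ref{wirt} yields
\[
\E(z)\ge\frac1R\sum_{j=1}^p(b_{j-1}-b_j)^2\ge\frac4{R\ell}\sin^2\Big(\frac\pi{4p+2}\Big)\sum_iz_i^2 .
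\]
As $\ell$ and $p$ are both $\sqrt n+O(1)$, the coefficient is $(1+O(n^{-1/2}))c_k/n^2$.
\end{proof}

We can now treat real and complex eigenvectors together.

\begin{theorem}\label{even}
Let $k$ be even, and let $G$ be a connected $k$-hypergraph with $n$ vertices. Then we have:

(1). If $G$ is not odd-bipartite, then every H-eigenvalue of $\Q$ is at least
\[
\max\big\{1,\ \big(1-O(n^{-1/4})\big)c_k\big\}\,n^{-2},
\]
and hence so is $h(G)$.

(2). If $G$ is not odd-colorable, then the real part of every eigenvalue of $\Q$ is at least $(1-O(n^{-1/4}))c_kn^{-2}$, and hence so is $s(G)$.
\end{theorem}

\begin{proof}
Since $0\in\Hspec(\LL)$, it suffices to bound the eigenvalues. Let $x$ be an eigenvector of $\Q$ for $\lambda$ with $\sum|x_i|^k=1$, taken real in (1). Put
\[
Y_i=x_i^{k/2},\qquad y_i=|Y_i|,\qquad g_e=|x^e|^{1/2}.
\]
Then $\sum y_i^2=1$, and $g_e$ is the geometric mean of the $y_i$ on $e$. By (\ref{edge}),
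\begin{equation}\label{split}
\re T_e=F_e+g_e^2\sum_{i\in e}(1+\re w_{e,i}),\qquad F_e=\sum_{i\in e}y_i^2-kg_e^2 .
\end{equation}
For distinct $i,j\in e$, apply the AM--GM inequality to $y_iy_j$, $y_iy_j$ and the $k-2$ other squares. This gives
\begin{equation}\label{pair}
\re T_e\ge F_e\ge(y_i-y_j)^2 .
\end{equation}

We first prove the bound $n^{-2}$ in (1). Some edge $e^*$ has $x^{e^*}\ge0$, since otherwise $\{i:x_i<0\}$ would meet every edge in an odd number of vertices. For this edge, $T_{e^*}\ge\sum_{i\in e^*}y_i^2$. Choose a vertex $v$ with $y_v^2\ge1/n$, and a shortest sequence of edges $e_1,\dots,e_m=e^*$ in which $v\in e_1$ and consecutive edges meet. Then $m\le n$, and (\ref{pair}) gives
\[
n^{-1/2}\le y_v\le\sum_{t=1}^m\sqrt{T_{e_t}}\le\sqrt{n\lambda}.
\]
Thus $\lambda\ge n^{-2}$.

For the asymptotic bounds, we may assume that $n$ is large and that $\re\lambda\le c_k/n^2$. Then $\re T_e\le c_k/n^2$ for every edge. Put $\tau=n^{-3/4}$, and call an edge heavy if it contains a vertex $i$ with $y_i\ge\tau$.

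\medskip
\noindent{\bf Step 1:} The contribution of a heavy edge.

Let $e$ be heavy. By (\ref{pair}), the $y_i$ on $e$ differ by $O(1/n)$. So $g_e\ge\tau/2$, and $t_i=y_i/g_e$ satisfies $t_i=1+O(n^{-1/4})$ for $i\in e$. Choose $Z_e$ with $Z_e^2=-x^e$, and choose signs $\sigma_{e,i}=\pm1$ such that
\[
\sigma_{e,i}Y_i/Z_e=t_i\exp(\ii\varphi_i),\qquad|\varphi_i|\le\pi/2 .
\]
Squaring shows that $w_{e,i}=-\exp(-2\ii\varphi_i)$. Hence $1+\re w_{e,i}=2\sin^2\varphi_i$, and (\ref{split}) gives $\varphi_i=O(n^{-1/4})$. In particular,
\begin{equation}\label{w}
w_{e,i}=-1+O(n^{-1/4}).
\end{equation}
Since $\sum_{i\in e}\log t_i=0$, we have
\begin{align*}
\re T_e&=g_e^2\sum_{i\in e}\big(t_i^2-1-2\log t_i+2\sin^2\varphi_i\big),\\
|\sigma_{e,i}Y_i-Z_e|^2&=g_e^2\big((t_i-1)^2+4t_i\sin^2(\varphi_i/2)\big).
\end{align*}
Now $t^2-1-2\log t=2(t-1)^2(1+O(|t-1|))$ near $t=1$, and $2\sin^2\varphi=8\sin^2(\varphi/2)\cos^2(\varphi/2)$. Therefore
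\begin{equation}\label{quad}
\re T_e=\big(2+O(n^{-1/4})\big)\sum_{i\in e}|\sigma_{e,i}Y_i-Z_e|^2 .
\end{equation}

\medskip
\noindent{\bf Step 2:} We show that $\min_i|\re Y_i|\le\tau$ and $\min_i|\im Y_i|\le\tau$.

In (1), the second inequality is trivial. In (2), it follows from the first one applied to the eigenvector $\exp(\pi\ii/k)x$. So suppose, for a contradiction, that $|\re Y_i|>\tau$ for all $i$. Then every edge is heavy.

Let $\widetilde Y_i=y_i\exp(\ii\psi_i)$, with $|\psi_i|<\pi/2$, be whichever of $\pm Y_i$ has positive real part. If $i,j$ lie in a common edge, then (\ref{quad}) shows that one of $\widetilde Y_i\pm\widetilde Y_j$ is $O(1/n)$. The sum has real part greater than $2\tau$, so it is the difference that is $O(1/n)$. As $y_i,y_j>\tau$, it follows that $\psi_i-\psi_j=O(n^{-1/4})$.

Since $u_i^k=\exp(2\ii\psi_i)$, there are integers $f(i)$ with $u_i=\zeta^{f(i)}\exp(2\ii\psi_i/k)$. Writing $f(e)=\sum_{i\in e}f(i)$, we get
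\[
w_{e,i}=\zeta^{f(e)}\exp\big(2\ii(\bar\psi_e-\psi_i)\big)=\zeta^{f(e)}+O(n^{-1/4}).
\]
By (\ref{w}), $\zeta^{f(e)}=-1$ for every edge when $n$ is large. So $G$ is odd-colorable, which is a contradiction in (2). In (1), all the $\psi_i$ vanish, so $u^e=-1$ and $x^e<0$ for every edge. This contradicts the choice of $e^*$.

\medskip
\noindent{\bf Step 3:} The application of Lemma \ref{dir}.

Define $\Phi:\mathbb C\to\mathbb R^2$ by
\[
\Phi(Y)=\big(\max\{|\re Y|-\tau,0\},\ \max\{|\im Y|-\tau,0\}\big),
\]
and write $\Phi(Y_i)=(z_i,z_i')$. The map $\Phi$ is $1$-Lipschitz and $\Phi(-Y)=\Phi(Y)$. Both $z$ and $z'$ vanish on every edge that is not heavy. A sum of squared distances is smallest when taken from the mean, so on a heavy edge
\[
\sum_{i\in e}\big((z_i-\bar z_e)^2+(z_i'-\bar z_e')^2\big)\le\sum_{i\in e}\|\Phi(Y_i)-\Phi(Z_e)\|^2\le\sum_{i\in e}|\sigma_{e,i}Y_i-Z_e|^2 .
\]
By (\ref{quad}), $\E(z)+\E(z')\le(1+O(n^{-1/4}))\re\lambda$.

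On the other hand, each of $z,z'$ has a zero entry by Step 2. Also $\|\Phi(Y_i)\|\ge y_i-\sqrt2\,\tau$, so
\[
\Big(\sum_i(z_i^2+z_i'^2)\Big)^{1/2}\ge1-\tau\sqrt{2n}=1-O(n^{-1/4}).
\]
Lemma \ref{dir} now gives $\E(z)+\E(z')\ge(1-O(n^{-1/4}))c_k/n^2$, which completes the proof.
\end{proof}

\section{Non-odd-bipartite hypergraphs whose Laplacian and signless Laplacian H-spectra are asymptotically closest}

In this section, $k\ge4$ is even and $n$ is large. We construct a hypergraph in which every H-eigenvalue of $\LL$ or $\Q$ is close to a common H-eigenvalue of the two tensors. A long path supplies the small common eigenvalues. A second part, with $o(n)$ vertices, supplies a dense set of larger ones.

Put $N=25k$ and $r=\lceil n^{3/4}\rceil$. Let $\Gamma$ be the graph whose vertex set is the disjoint union of the layers
\[
\{v_0\},\ \{v_1\},\ \dots,\ \{v_r\},\ C_0,\ C_1,\ \dots,\ C_{2r+1}\qquad(|C_j|=N),
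\]
two vertices being adjacent exactly when they lie in consecutive layers. This graph is bipartite.

\begin{definition}
The $k$-hypergraph $G_n$ with $n$ vertices is built as follows.

(1). Start with the complete $k$-hypergraph $K$ on $k+1$ vertices.

(2). Take pairwise disjoint $(k/2)$-sets $B_v$, $v\in V(\Gamma)$, where $B_{v_0}\subset V(K)$ and the other sets consist of new vertices. Add the edge $B_v\cup B_w$ for each edge $vw$ of $\Gamma$.

(3). Add edges $P_1,\dots,P_m$, where $P_i$ consists of $p_{i-1}$, $p_i$ and $k-2$ new vertices belonging only to $P_i$, called its inner vertices. Here $p_m\in V(K)$, the vertices $p_0,\dots,p_{m-1}$ are new, and $m$ is as large as possible subject to using at most $n$ vertices in all.

(4). At most $k-2$ vertices are left over. For each of them, add an edge consisting of that vertex and $k-1$ vertices of $K$.
\end{definition}

The hypergraph $G_n$ is connected, and $m=n/(k-1)+O(n^{3/4})$. It is not odd-colorable, because adding the congruences for the $k+1$ edges of $K$ would give $0\equiv k/2\pmod k$. Hence it is not odd-bipartite either.

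Let $\Lambda=\Hspec(\LL(G_n))\cap\Hspec(\Q(G_n))$. Every vertex degree belongs to $\Lambda$, as one sees by putting a coordinate vector in (\ref{heig}). We use two further elementary facts. First, (\ref{heig}) holds at a vertex $i$ with $x_i=0$ if every edge through $i$ contains a second zero of $x$. Second, a real symmetric matrix $M$ has an eigenvalue within $\|MX-\lambda X\|/\|X\|$ of $\lambda$, for every nonzero vector $X$.

For $U\subseteq V(\Gamma)$ and $\varepsilon=\pm1$, let $M_\varepsilon[U]$ be the principal submatrix on $U$ of the matrix $D(\Gamma)+\varepsilon A(\Gamma)$. The next lemma is the lifting argument of Khan and Fan (\cite{KF}) and Fan, Khan and Tan (\cite{FKT}) for generalized power hypergraphs, adapted to $G_n$.

\begin{lemma}\label{lift}
If $\emptyset\ne U\subseteq V(\Gamma)\setminus\{v_0\}$, then all eigenvalues of $M_1[U]$ and $M_{-1}[U]$ belong to $\Lambda$.
\end{lemma}

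\begin{proof}
Since $\Gamma$ is bipartite, the two matrices have the same eigenvalues. So it suffices to show that an eigenvalue $\lambda$ of $M_\varepsilon[U]$ is an H-eigenvalue of $\D+\varepsilon\A$.

Let $X$ be a real eigenvector, extended by zero to $V(\Gamma)$. On each $B_v$, choose real $x_i$ with $|x_i|=|X_v|^{2/k}$ and $x^{B_v}=X_v$. Put $x_i=0$ at all other vertices. If $i\in B_v$ and $X_v\ne0$, then (\ref{heig}) multiplied by $x_i$ is
\[
(\lambda-d_\Gamma(v))X_v^2=\varepsilon X_v\sum_{w\sim v}X_w,
\]
which holds. Every edge containing a zero of $x$ contains at least $k/2\ge2$ zeros, so the remaining equations hold as well.
\end{proof}

We now show that these eigenvalues are exponentially dense in a long interval.

\begin{lemma}\label{dense}
Every $\lambda\in[\pi^2N/r^2,\ 6k]$ is within $N2^{-r}$ of $\Lambda$.
\end{lemma}

\begin{proof}
For $s\in[N]$, put $a(s)=(2N-\lambda)/s$. We first note that
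\begin{equation}\label{digit}
\text{for each }\beta\in[a(N),4]\text{ there is }s\in[N]\text{ with }\beta-\tfrac16\le a(s)\le\beta .
\end{equation}
Indeed, take the least $s$ with $a(s)\le\beta$. Then $s\ge N/4\ge25$, so $a(s-1)-a(s)=a(s)/(s-1)\le1/6$, while $a(s-1)>\beta$.

Put $t_0=0$ and $t_1=1$. For $i=1,\dots,2r$, we choose $s_i\in[N]$ and put
\[
t_{i+1}=a(s_i)t_i-t_{i-1}.
\]
Suppose that $t_i>0$ and that $b=t_{i-1}/t_i$ lies in $[0,3]$, as is true for $i=1$. If $a(N)-b>1/2$, take $s_i=N$ and call the step free. Otherwise, use (\ref{digit}) with $\beta=b+1/2$ to choose $s_i$ with $a(s_i)-b\in[1/3,1/2]$, and call the step damped. In both cases $t_{i+1}/t_i\ge1/3$, so the process continues.

After a damped step we have $b\ge2>a(N)$, so all later steps are damped. Write $a(N)=2\cos\theta$ with $0<\theta<\pi/2$. Then $\theta\ge\sqrt{\lambda/N}\ge\pi/r$. If the first $i$ steps are free, then $t_j=\sin(j\theta)/\sin\theta$ for $1\le j\le i+1$. These numbers are positive, so $(i+1)\theta<\pi$ and $i<r$. Hence the steps $r+1,\dots,2r$ are damped, and
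\[
t_{2r+1}\le2^{-r}t_{r+1}.
\]

For $1\le i\le2r$, choose $U_i\subseteq C_i$ with $|U_i|=s_i$. Let $U=\bigcup U_i$, and let $X$ equal $t_i/s_i$ on $U_i$. Every vertex of $U$ has degree $2N$ in $\Gamma$. By the recurrence, $M_{-1}[U]X-\lambda X$ vanishes on $U_i$ for $i<2r$ and equals $t_{2r+1}$ on $U_{2r}$. Its norm is thus at most $\sqrt N\,t_{2r+1}$, while $\|X\|\ge t_{r+1}/\sqrt N$. So $M_{-1}[U]$ has an eigenvalue within $N2^{-r}$ of $\lambda$, and Lemma \ref{lift} applies.
\end{proof}

The small common eigenvalues come from the path. The recurrence used in the next proof appears in \cite[Section 3]{FWW}.

\begin{lemma}\label{path}
For every sufficiently large $j\le m-1$, the set $\Lambda$ contains a number
\[
\mu_j=\frac{\pi^2}{4(k-1)j^2}+O(j^{-3}).
\]
\end{lemma}

\begin{proof}
For small $\theta>0$, define $\mu\in(0,1)$ and $\gamma$ by
\[
\gamma=(1-\mu)^{(k-2)/2},\qquad(2-\mu)\gamma=2\cos\theta .
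\]
They depend continuously on $\theta$, with $\mu=\theta^2/(k-1)+O(\theta^4)$ and $0<1-\gamma=O(\theta^2)$. Consider
\[
\sin((j+2)\theta)-\gamma\sin((j+1)\theta)=2\cos\frac{(2j+3)\theta}2\sin\frac\theta2+(1-\gamma)\sin((j+1)\theta).
\]
This is positive at $\theta=\pi/(2j+3)$. At $\theta=(1+\kappa/j)\pi/(2j+3)$, with $\kappa$ fixed and $j$ large, the first term on the right is $-(1+o(1))\kappa\pi^2/(4j^2)$. The second term is $O(j^{-2})$, with a constant independent of $\kappa$. Taking $\kappa$ large, we find a zero $\theta=\pi/(2j)+O(j^{-2})$. Let $\mu_j=\mu$ be the corresponding value.

Put $Y_i=\sin((j+1-i)\theta)$. Then $Y_0,\dots,Y_j>0$ and $Y_{j+1}=0$. By the choice of $\theta$,
\begin{equation}\label{rec}
(1-\mu)\gamma Y_0=Y_1,\qquad(2-\mu)\gamma Y_i=Y_{i-1}+Y_{i+1}\quad(1\le i\le j).
\end{equation}
Set $x_{p_i}=Y_i^{2/k}$ for $0\le i\le j$. For $1\le i\le j$, give the inner vertices of $P_i$ the value $q_i=(x_{p_{i-1}}x_{p_i}/(1-\mu))^{1/2}$. Put $x=0$ elsewhere. Then
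\[
x^{P_i}=(1-\mu)q_i^k=Y_{i-1}Y_i/\gamma\qquad(1\le i\le j).
\]
The first equality is (\ref{heig}) for $\LL$ at the inner vertices. The second, together with (\ref{rec}), gives (\ref{heig}) at $p_0,\dots,p_j$. Every edge containing a zero of $x$ contains at least two zeros. Thus $\mu\in\Hspec(\LL)$. Changing the sign of $x$ at one inner vertex of each of $P_1,\dots,P_j$ shows that $\mu\in\Hspec(\Q)$.
\end{proof}

It remains to deal with the large eigenvalues. Their eigenvectors are exponentially small on $K$.

\begin{lemma}\label{large}
Every H-eigenvalue $\lambda>6k$ of $\LL(G_n)$ or $\Q(G_n)$ is within $2^{-r/2}$ of $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is not a vertex degree. Let $x$ be a real eigenvector of $\D+\varepsilon\A$ for $\lambda$, with $\max|x_i|=1$. Let $W$ be the union of the sets $B_v$ with $v\in\{v_r\}\cup C_0\cup\dots\cup C_{2r+1}$. A vertex $i\notin W$ has degree at most $2k$, so (\ref{heig}) gives
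\[
|x_i|^{k-1}\le\tfrac12\max\{|x_j|^{k-1}:\ j\text{ lies in an edge with }i\}.
\]
Hence the maximum of $|x_i|$ is attained in $W$. By induction on $t$, we also have $|x_i|^{k-1}\le2^{-t}$ at every vertex whose distance from $W$ is at least $t$. Put $X_v=x^{B_v}$. The vertices of $B_{v_0}$ are at distance $r$ from $W$, so $|X_{v_0}|\le2^{-r/2}$.

For $v\ne v_0$ and $i\in B_v$, equation (\ref{heig}) gives
\[
(\lambda-d_\Gamma(v))x_i^k=\varepsilon X_v\sum_{w\sim v}X_w .
\]
So $x_i^k$ is constant on $B_v$, and therefore equals $X_v^2$. Let $U=\{v\ne v_0:X_v\ne0\}$, and let $X'$ be the restriction of $X$ to $U$. Then $\|X'\|\ge1$. Dividing the last equation by $X_v$ shows that $M_\varepsilon[U]X'-\lambda X'$ vanishes except possibly at $v_1$, where its modulus is $|X_{v_0}|$. Thus $M_\varepsilon[U]$ has an eigenvalue within $2^{-r/2}$ of $\lambda$, and Lemma \ref{lift} applies.
\end{proof}

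Combining these lemmas with Theorem \ref{even}, we obtain the answer to Question 1 for even $k$.

\begin{theorem}\label{main}
Let $k\ge4$ be even. Over the connected $k$-hypergraphs with $n$ vertices, each of the following three minima equals
\[
\big(1+O(n^{-1/4})\big)\frac{(k-1)\pi^2}{4n^2}.
\]

(1). The minimum of $h(G)$, for $G$ not odd-bipartite.

(2). The minimum of the least H-eigenvalue of $\Q$, for $G$ not odd-bipartite.

(3). The minimum of the least real part of an eigenvalue of $\Q$, for $G$ not odd-colorable.
\end{theorem}

\begin{proof}
The lower bounds are given by Theorem \ref{even}. For the upper bounds, take $G=G_n$. By Lemma \ref{path}, $\Lambda$ contains
\[
\mu_{m-1}=\big(1+O(n^{-1/4})\big)c_k/n^2 .
\]
This proves (2) and (3). For (1), it suffices to show that every $\lambda\in\Hspec(\LL)\cup\Hspec(\Q)$ is within $(1+O(n^{-1/4}))c_k/n^2$ of $\Lambda$. Recall that $\lambda\ge0$.

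\smallskip
\noindent{\bf Case 1:} $\lambda\le\mu_{m-1}$. Then $|\lambda-\mu_{m-1}|\le\mu_{m-1}$.

\smallskip
\noindent{\bf Case 2:} $\mu_{m-1}<\lambda<\pi^2N/r^2$. Put $j_0=\lfloor r/(4\sqrt{kN})\rfloor$. For large $n$, we have $j_0<m-1$ and $\mu_{j_0}>\pi^2N/r^2$. So $\lambda$ lies between $\mu_j$ and $\mu_{j+1}$ for some $j$ with $j_0\le j\le m-2$. By Lemma \ref{path}, these two numbers differ by $O(r^{-3})=O(n^{-9/4})$.

\smallskip
\noindent{\bf Case 3:} $\pi^2N/r^2\le\lambda\le6k$. By Lemma \ref{dense}, $\lambda$ is within $N2^{-r}$ of $\Lambda$.

\smallskip
\noindent{\bf Case 4:} $\lambda>6k$. By Lemma \ref{large}, $\lambda$ is within $2^{-r/2}$ of $\Lambda$.

\smallskip
In Cases 2--4 the distance is $o(n^{-2})$, so (1) follows.
\end{proof}

\section{Final Remarks}

The proof of \cite[Theorem 2.2]{SSW} distinguishes the two H-spectra by their largest elements. No bound of the size given in Theorem \ref{even} can be obtained in that way. For $G_n$ we have $\rho(\Q)\ge2N>6k$. So by Lemma \ref{large}, $\LL$ has an H-eigenvalue within $2^{-r/2}$ of $\rho(\Q)$, and this is smaller than any fixed power of $1/n$ for large $n$.

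Two cases of sharpness are left open here. For even $k\ge4$, Theorem \ref{main}(3) determines asymptotically how close $\Spec(\Q)$ can come to $0$, but we have not shown that the resulting lower bound on $s(G)$ is attained. For $k=2$, Theorem \ref{even} remains valid, but Lemmas \ref{lift} and \ref{path} need $k\ge4$, and we have not determined the order of magnitude of $\min h(G)$.

\end{document}
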